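\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\wk}{\widetilde{K}}
\newcommand{\vi}{\vskip 0.1in\noindent}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}

\begin{document}
\title{Two Bernoulli shifts and Elek's theorem\\ on the entropy addition formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vi
{\em ABSTRACT:} By comparing two Bernoulli shifts, we give a direct proof of
Elek's theorem that a group of finite type with nonzero Euler characteristic
admits no additive entropy.
\vi
{\em 2020 AMS CLASSIFICATION NUMBERS:} 22D40, 37B40

\section{Introduction}
{\bf The addition formula} \cite{Y}, \cite{LSW}, \cite{L}
\vi
{\em Let a countable amenable group act by continuous automorphisms on a
compact metrizable group $X$, preserving a closed normal subgroup $Y$.
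Then topological entropy satisfies
$$h(X)=h(Y)+h(X/Y).$$}

Yuzvinskii proved this for $\Z$, and Lind, Schmidt and Ward for $\Z^d$. The
general case is due to Li and, independently, to Lind and Schmidt. An example
of Ornstein and Weiss \cite{OW} rules out such a formula for the free group of
rank two. Elek \cite{E1} ruled it out, for any reasonable notion of entropy,
whenever the group has a finite classifying space of nonzero Euler
characteristic. He attaches an entropy Betti number to each dimension, proves
an Euler--Poincar\'e formula for these numbers, and then shows that they all
vanish (see also \cite{E2}).

Elek's argument is already short. The point of this note is that both the Betti
numbers and the Euler--Poincar\'e formula can be removed from it. We keep his
idea of viewing mod $2$ cochains on the universal cover as shifts, but we form
only two shifts, the even one and the odd one. Up to a group of order two, they
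are built from the same two pieces in opposite order, so an additive entropy
takes the same value on both. This is a single line of computation in every
dimension.

Grouping a complex by parity is a classical device, familiar from the index of
$d+d^*$, and the cancellation we use is the one behind the Herbrand quotient
\cite[Ch.~VIII]{S}. We claim only the resulting shortcut. The one outside fact
needed is the cohomology of a contractible complex.

\section{Linear subshifts and the entropy axioms}
For a countable group $\Gamma$ and a finite Abelian group $S$, the
{\em Bernoulli shift} $\Sigma(\Gamma,S)$ is the compact group $S^\Gamma$ with
the action $(g\tau)(\gamma)=\tau(\gamma g)$. Its closed invariant subgroups are
the {\em linear subshifts}. A {\em morphism} is a continuous equivariant
homomorphism between linear subshifts. Its kernel is a linear subshift, and by
compactness so is its image. Following \cite{E1}, we say that $\Gamma$ is
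{\em SEA} (symbolically entropy additive) if some $h$ has these properties.
\vi
(A1)\quad $h$ assigns a real number to each linear subshift.
\vi
(A2)\quad The value of $h$ on $\Sigma(\Gamma,S)$ is $\log_2|S|$.
\vi
(A3)\quad $h$ is nonnegative and monotone under inclusion.
\vi
(A4)\quad Equivariant homeomorphisms preserve $h$.
\vi
(A5)\quad $h$ vanishes on finite linear subshifts.
\vi
(A6)\quad $h(\phi)=h(\Ker T)+h(\psi)$ for each surjective morphism
$T:\phi\to\psi$.
\vi
In \cite{E1} it is left implicit that the map in (A6) is a homomorphism.
Requiring this can only weaken the axiom, and hence strengthen the Theorem
below. The proof of the Theorem will not use (A3) or (A4).

Bernoulli shifts will arise through the usual change of coordinates.

\begin{prop}\label{shift}
If $\Gamma$ acts freely on a set $\Omega$ with $m<\infty$ orbits, then
$\Z_2^\Omega$, with the action $(gf)(s)=f(g^{-1}s)$, is equivariantly
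isomorphic to $\Sigma(\Gamma,\Z_2^m)$ as a compact group.
\end{prop}
{\bf Proof:} Choose orbit representatives $s_1,\dots,s_m$ and set
$\tau_f(\gamma)=(f(\gamma^{-1}s_j))_{j=1}^m$. The map $f\mapsto\tau_f$ merely
relabels the coordinates, and $\tau_{gf}(\gamma)=\tau_f(\gamma g)$.\qed

\section{Groups with a finite classifying space}
A group $\Gamma$ is of {\em finite type} if it is the fundamental group of a
finite connected simplicial complex $K$ whose universal cover $\wk$ is
contractible. If $K$ has $p$ simplices of even dimension and $q$ of odd
dimension, then the Euler characteristic of $\Gamma$ is $e(\Gamma)=p-q$.

\begin{theo}[Elek]
No group $\Gamma$ of finite type with $e(\Gamma)\neq0$ is SEA.
\end{theo}

There is a second known route to this result. Gaboriau and Seward \cite{GS}
deduced from work of Bartholdi \cite{B} that every countable nonamenable group
has a morphism from a Bernoulli shift onto one with a larger alphabet, and such
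a group cannot be SEA. By a theorem of Cheeger and Gromov \cite{CG}, an infinite
group of finite type with $e(\Gamma)\neq0$ is nonamenable. This route covers
more groups, but it is considerably longer, and we use no part of it.

\section{Proof of the Theorem}
Let $P$ be the group of all $\Z_2$-valued functions on the even-dimensional
simplices of $\wk$, and $Q$ the group of those on the odd-dimensional simplices.
The lifts of each simplex of $K$ form one free $\Gamma$-orbit, so
Proposition~\ref{shift} lets us identify
$$P=\Sigma(\Gamma,\Z_2^p),\qquad Q=\Sigma(\Gamma,\Z_2^q).$$
The coboundary $df$ assigns to a simplex the sum of $f$ over its faces of
codimension one, and assigns $0$ to a vertex. This local rule defines morphisms
$d_P:P\to Q$ and $d_Q:Q\to P$. Call their images $A$ and $B$, respectively.

Since $\wk$ is contractible, its cocycles of positive degree are exactly its
coboundaries, and its $0$-cocycles are the two constant functions on the
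vertices \cite[Section~3.1]{H}. Let $F\subset P$ consist of these two functions,
extended by zero. A function is killed by $d$ precisely when its part in each
dimension is a cocycle. Therefore
$$\Ker d_Q=A,\qquad \Ker d_P=B\oplus F,$$
where the sum is direct because the elements of $B$ vanish on the vertices.

Now suppose that $\Gamma$ is SEA. Resetting the values on the vertices to zero
is a surjective morphism $r:B\oplus F\to B$ with kernel $F$, so
$h(B\oplus F)=h(B)$ by (A5) and (A6). Using (A2), and (A6) for $d_P$ and $d_Q$,
we get
$$p=h(P)=h(B\oplus F)+h(A)=h(A)+h(B)=h(Q)=q.$$
Hence $e(\Gamma)=0$.\qed

\vi
The Theorem is now proved. As only three maps were involved, we also obtain a
lower bound for the failure of (A6) that does not depend on the dimension of
$K$. For a morphism $T$ with domain $\phi$, put
$$\delta(T)=h(\Ker T)+h(T\phi)-h(\phi).$$

\begin{prop}
If $\Gamma$ is of finite type and $h$ satisfies {\rm(A1), (A2)} and {\rm(A5)},
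then $|\delta(T)|\geq|e(\Gamma)|/3$ for some $T\in\{d_P,d_Q,r\}$.
\end{prop}
{\bf Proof:} The kernels and images found above give
\begin{align*}
\delta(d_Q)&=h(A)+h(B)-q,\\
\delta(d_P)&=h(B\oplus F)+h(A)-p,\\
\delta(r)&=h(B)-h(B\oplus F).
\end{align*}
Thus $\delta(d_Q)-\delta(d_P)-\delta(r)=p-q=e(\Gamma)$.\qed
\vi
For sofic entropy, Gaboriau and Seward \cite{GS} bound the corresponding defect
of each individual coboundary map from below in terms of an $\ell^2$-Betti
number.

\end{document}
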